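\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathcal V_5}
\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Sextic curves with Galois covers of arbitrary genus]{Sextic curves in the Fano 3-fold $\mathcal V_5$ with Galois covers of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

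\begin{abstract}
We classify the sextic curves meeting the open orbit of the quintic del Pezzo $3$-fold $\VV$ by their Galois covers in $\PP^3$, with no restriction on the genus. Exactly $62$ genera occur, the largest being $85$. For each of them we find the dimension of the moduli space, in both the exceptional transversal and the generally ramified family. The case of genus $0$ is a theorem of Chi, Xie and Xu.
\end{abstract}

\maketitle

{\footnotesize
{\bf MSC(2020): Primary 14J45, 14H45; Secondary 14H30, 34M56}

{\bf Keywords.} quintic del Pezzo 3-fold, Galois cover, isomonodromic deformation
}

\section{Introduction}

This paper takes up a question of Chi, Xie and Xu \cite{CXX2}, who asked for a description of the moduli space of sextic curves in the Fano $3$-fold $\VV\subset\PP^6$ in terms of Galois covers.

These curves entered differential geometry through the search for holomorphic $2$-spheres of constant curvature in $G(2,5)$, of which $\VV$ is a linear section \cite{CXX1}. The group $PSL_2$ acts on $\VV$ with open orbit $PSL_2/S_4$. Throughout, a \emph{sextic curve} is a rational normal curve of degree $6$ in $\VV$ that meets the open orbit. A component of its preimage in $PSL_2\subset\PP^3$, completed and normalized, is its \emph{Galois cover} $M\to\PP^1$, whose group $G$ is a subgroup of $S_4$. Following \cite{CXX1}, the curve is \emph{generally ramified} if it is somewhere tangent to the $1$-dimensional orbit, and \emph{exceptional transversal} otherwise. Moduli are counted modulo $PSL_2$.

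The main theorem of \cite{CXX2} says that the sextic curves with $M$ rational have $2$ moduli, and that the exceptional transversal ones among them have $1$. We settle all genera.

\begin{theorem}\label{main}
The Galois cover of a sextic curve in $\VV$ can have genus $h$ if and only if $h$ is one of the $62$ numbers in the middle column of Table {\rm\ref{tmain}}. For either family, the moduli space of its members with Galois cover of genus $h$ has the dimension shown there, and is empty if $h$ is absent from the column of that family.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|}
\hline
dimension & $h$, exceptional transversal & $h$, generally ramified\\ \hline
9 & 85 & \\
8 & 73, 75 & \\
7 & 61, 63--65, 67 & \\
6 & 49, 51--55, 57 & 57\\
5 & 13, 37, 39--47 & 31, 45, 47\\
4 & 9, 10, 25, 27--36 & 19, 21, 33, 35--37, 39\\
3 & 3, 5--7, 11, 12, 15--24, 26 & 3, 9--11, 13, 23--27, 29\\
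2 & 1, 2, 4, 8, 14 & 0, 1, 6--8, 12, 14--18\\
1 & 0 & 2, 4, 5\\ \hline
\end{tabular}
\vspace{0.15cm}
\caption{Dimensions of the moduli spaces}\label{tmain}
\end{table}

The table comes from a classification of the curves themselves. Apart from an explicit $5$-dimensional family (Theorem \ref{star}), a sextic curve is determined by its Galois cover together with finitely many weighted points. Two elementary conditions on the monodromy decide which Hurwitz spaces of such weighted covers occur (Theorem \ref{class}), and both hold automatically when $G=S_4$.

The invariant theory used in \cite{CXX2} is tied to $M=\PP^1$. We use instead the Fuchsian system satisfied by the lift of the curve. This idea is due to Hitchin \cite{H1,H2}, who obtained solutions of Painlev\'e VI from rational curves in compactified quotients of $SL_2$, the octahedral one included. Proposition \ref{generic} is an instance of Heu's theorem on generic stability in rank $2$ \cite{Heu}, which extends work of Bolibruch; related arguments appear in \cite{BHH,LL}. These tools produce maps of degree $6$. Most of our work goes into deciding when such a map spans $\PP^6$.

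Takagi and Zucconi \cite{TZ1,TZ2} showed that the whole moduli space is irreducible of dimension $9$, and described its general point by an even spin curve of genus $4$. That description concerns the top row of Table \ref{tmain}.

Section 2 collects the facts needed about $\VV$ and sorts the points where a curve leaves the open orbit into types. Section 3 states the classification and proves the necessity of its conditions. Sufficiency is proved in Sections 4 and 5. Section 6 treats the explicit family, and Sections 7 and 8 compute the dimensions, group by group.

\section{Preliminaries}

\subsection{The octahedron}
Let $V_1=\CC^2$ with basis $u,v$, and let $V_k=\Sym^kV_1$. The \emph{roots} of a form are its linear factors, viewed on the sphere $\PP(V_1)$. The roots of
$$\Omega\triangleq uv(u^4-v^4)=\sigma_1\sigma_2\sigma_3,\qquad \sigma_1=uv,\quad\sigma_2=u^2-v^2,\quad\sigma_3=u^2+v^2,$$
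are the vertices of an octahedron with rotation group $S_4$ and binary group $S_4^*\subset SU(2)$. We call the three pairs of opposite vertices \emph{diagonals}, and identify them with the $\sigma_k$. The normal Klein four-group $K\subset S_4$ is the kernel of the action on the diagonals.

\subsection{The Fano 3-fold $\VV$}
We recall some facts from \cite{MU,FN}; see also \cite[Section 3]{CXX1}. In the basis $\binom4k u^{4-k}v^k$ of $V_4$, the inclusion $V_6\subset\wedge^2V_4$ sends $f=\sum\binom6j a_ju^{6-j}v^j$ to
\begin{equation}\label{pl}
\begin{pmatrix}r_0\\r_1\\r_2\\r_3\\r_4\end{pmatrix}\triangleq
\begin{pmatrix}
0&a_0&2a_1&3a_2&4a_3\\
-a_0&0&a_2&2a_3&3a_4\\
-2a_1&-a_2&0&a_4&2a_5\\
-3a_2&-2a_3&-a_4&0&a_6\\
-4a_3&-3a_4&-2a_5&-a_6&0
\end{pmatrix}.
\end{equation}
The variety $\VV\subset\PP(V_6)$ is the locus where this matrix has rank $2$. It is cut out by the five quadratic Pfaffians. The rows span the fiber $U_f\subset V_4$ of the tautological bundle $U$. In particular $U_\Omega=\Span\{\sigma_1^2,\sigma_2^2,\sigma_3^2\}$, and the root sets of the members of this pencil are the $K$-orbits on the sphere.

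The open orbit is that of $[\Omega]$. Its complement $\mathbf S$ is cut out by the invariant quadric $\Delta=a_0a_6-6a_1a_5+15a_2a_4-10a_3^2$, and the $1$-dimensional orbit is that of $[u^6]$. Every line in $\VV$ is $PSL_2$-equivalent to $\Span\{u^6,u^5v\}$ or to $\Span\{u^5v,uv^5\}$.

The skew forms on $V_4$ that annihilate $V_6$ form a copy of $V_2$. Each nonzero one is equivalent to a multiple of $p_{03}-3p_{12}$ or $p_{04}-2p_{13}$ in Pl\"ucker coordinates, and so has rank $4$.

\begin{lemma}\label{full}
Let $F:\PP^1\to\VV$ have degree $6$, and put $\UU\triangleq F^*U$.
\begin{enumerate}
\item If $F$ is linearly full, then $\UU\cong\OO(-3)^2$.
\item If $F$ is an embedding, then no nonzero $w\in V_4^*$ annihilates $\UU$.
\item If $F$ is an embedding with $\UU\cong\OO(-3)^2$ but is not linearly full, then $F$ maps some effective divisor $Z$ of degree $3$ into a line of $\VV$.
\end{enumerate}
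\end{lemma}

\begin{proof}
(1) Otherwise $\UU$ has a line subbundle of degree at least $-2$, whose fibers span at most a $3$-dimensional subspace of $V_4$. Take independent $w,w'\in V_4^*$ vanishing on this subspace. Then $w\wedge w'$ vanishes on $F$. Having rank $2$, it does not vanish on $V_6$.

(2) A skew form of rank $4$ does not vanish on $\ker w$. Hence $V_6\cap\wedge^2\ker w$ has dimension $3$, and $F$ would be a smooth rational plane sextic.

(3) Let $\mu\ne0$ be a functional on $H^0(\OO(6))$ killing the coordinates of $F$. On the $8$-dimensional space $H^0(\UU^*)=\CC^2\otimes H^0(\OO(3))$ consider the skew form $(x\otimes p,y\otimes q)\mapsto\det(x,y)\mu(pq)$. It vanishes on the image of $V_4^*$, which has dimension $5$ by (2). So it is degenerate, and $\mu$ kills all multiples of some nonzero cubic. Restricted to the divisor $Z$ of this cubic, the coordinates of $F$ span a space of dimension at most $2$. Thus $F(Z)$ lies on a line, and this line lies on every quadric containing $\VV$.
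\end{proof}

\subsection{Local types}
Let $F$ be a curve in $\VV$ not contained in $\mathbf S$. Write $F=[g\,\Omega]$, where $g$ is a multivalued algebraic function with values in $SL_2$. Let $t$ be a coordinate centered at a point of $F^{-1}(\mathbf S)$, and let $m\triangleq\ord_t\Delta(F)$. Continuation around $t=0$ replaces a branch $g$ by $g\gamma$, where $\gamma\in S_4^*$.

We call the point \emph{starred} if $\ord_t(a_j/a_0)\ge j$ for all $j$, in a suitable basis $u,v$. Then $m\geq6$. This name and the symbols below are borrowed from Kodaira's list of elliptic fibers, for a reason that appears in Section 6.

\begin{lemma}\label{local}
At a point that is not starred, there are $\theta>0$, a unimodular unitary basis $x,y$ of $V_1$, and a holomorphic unimodular frame $X(t),Y(t)$ such that
\begin{equation}\label{frame}
gx=t^{-\theta/2}X(t),\qquad gy=t^{\theta/2}Y(t).
\end{equation}
The branch $g$ determines $\theta$ and $s\triangleq[y]$. The possibilities are as follows, where $c\ne0$.
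\begin{center}\small
\begin{tabular}{|c|c|c|c|c|l|}
\hline
type & $s$ & $\theta$ & $m$ & order of $\gamma$ in $S_4$ & $F$\\ \hline
$\I_k$ & vertex & $k/4$ & $k$ & $4/\gcd(k,4)$ & $X^5Y+ct^kXY^5$\\
$\II$ & face center & $1/3$ & $2$ & $3$ & $X^6+ctX^3Y^3+O(t^2)$\\
$\III$ & edge center & $1/2$ & $3$ & $2$ & $X^6+ctX^4Y^2+O(t^2)$\\
$\IV$ & face center & $2/3$ & $4$ & $3$ & $X^6+ct^2X^3Y^3+O(t^4)$\\ \hline
\end{tabular}
\end{center}
In particular, a sextic curve is generally ramified if and only if it has a starred point or a point of type $\IV$.
\end{lemma}

\begin{proof}
Let $t^{-\theta/2}g_0$ be the leading term of $g$. As $F(0)\in\mathbf S$, we have $\theta>0$, and $g_0$ has rank $1$. Let $y$ span its kernel. From $g_0\gamma=e^{-\pi i\theta}g_0$ we get $\gamma y=e^{\pi i\theta}y$ and $\gamma x=e^{-\pi i\theta}x$. Hence
$$gx=t^{-\theta/2}X,\qquad gy=t^{\theta/2}(Y+rX),$$
where $X,Y$ is a holomorphic unimodular frame, $r$ is meromorphic, and $t^\theta r\to0$.

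A root $x+\lambda y$ of $\Omega$ gives the root $X+O(t^\theta)Y$ of $F$. The root $y$, if present, gives $Y+rX$. If $r$ has a pole, which forces $\theta>1$, or if $\theta\ge1$ and $s$ is not a vertex, then all six roots are $X(0)+O(t)Y(0)$ and the point is starred.

In the remaining cases we absorb $rX$ into $Y$. Either $s$ is a vertex or $\theta<1$. Since $\gamma$ is a symmetry of the octahedron rotating through $2\pi\theta$ about $s$, the pairs $(\theta,s)$ are those listed. Expanding $\Omega$ in $x,y$ gives the last column. Finally, $\Delta(g\Omega)$ is constant, so $m=4\theta$ at a vertex and $m=6\theta$ otherwise.
\end{proof}

\section{The Idea of the Classification}

For a pair $(\theta,s)$ in Lemma \ref{local}, let $\gamma(\theta,s)\in S_4^*$ be the element with eigenvalue $e^{\pi i\theta}$ on $s$.

\begin{definition}
A \emph{datum} of length $n$ is a sequence $\tau=((\theta_i,s_i))_{i=1}^n$ of such pairs for which the elements $\gamma_i=\gamma(\theta_i,s_i)$ satisfy $\gamma_1\cdots\gamma_n=1$ in $S_4^*$. Its \emph{degree} is $\frac12\sum m_i$. We write $G\subset S_4$ for the group generated by the $\gamma_i$, and $e$ for the number of entries of type $\III$. A datum of degree $6$ is \emph{admissible} if
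\begin{enumerate}
\item[(A1)] the $s_i$ lie neither in a single antipodal pair nor in a single $K$-orbit, and
\item[(A2)] $m(\sigma)\triangleq e+\sum_{s_i\in\sigma}m_i$ equals $4$ for every diagonal $\sigma$ preserved by $G$.
\end{enumerate}
\end{definition}

Every datum of degree $6$ with $G=S_4$ is admissible. An admissible datum has $n\ge3$. Indeed, for $n\le2$ either the $s_i$ lie in an antipodal pair, or $G$ is trivial and (A2) fails.

Let $F$ be a curve without starred points, and let $F^{-1}(\mathbf S)=\{b_1,\dots,b_n\}$. Continuing a germ of $g$ along a standard system of paths to the $b_i$ produces a datum of degree $\deg F$. Other choices change it by the action of $S_4$ and by the braid moves
$$\big((\theta_i,s_i),(\theta_{i+1},s_{i+1})\big)\mapsto\big((\theta_{i+1},\gamma_is_{i+1}),(\theta_i,s_i)\big).$$
A \emph{weighted cover} is a set of $n$ points of $\PP^1$ with a datum attached to a system of paths, taken up to these changes and up to M\"obius transformations. It determines a Galois cover $M$ with group $G$. If $n_j$ of the $\gamma_i$ have order $j$ in $S_4$, then $M$ has genus
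\begin{equation}\label{RH}
h=1+\tfrac{|G|}{24}\,(9n_4+8n_3+6n_2-24).
\end{equation}
For $n\ge3$, the weighted covers with datum $\tau$ form an irreducible Hurwitz space $\mathcal H_\tau$ of dimension $n-3$.

\begin{theorem}\label{class}
\begin{enumerate}
\item A sextic curve without starred points is determined, up to $PSL_2$, by its weighted cover.
\item A datum $\tau$ of degree $6$ belongs to a sextic curve if and only if it is admissible. In that case the moduli space of sextic curves with datum $\tau$ is a dense open subset of $\mathcal H_\tau$, and so has dimension $n-3$.
\end{enumerate}
\end{theorem}

\subsection{The bundle of a weighted cover}
A weighted cover defines a flat bundle with fiber $V_1$ on $\PP^1\setminus\{b_i\}$. Extend it over each $b_i$ by taking $t^{\theta_i/2}x$, $t^{-\theta_i/2}y$ as a frame, where $x,y$ are the flat sections given by $[y]=s_i$ and its antipode. This is a bundle $E$ with trivial determinant.

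By \eqref{frame}, the lift $g$ of a map with the given weighted cover is the same thing as a unimodular trivialization of $E$. Such a map therefore exists exactly when $E$ is trivial, and it is then unique up to $SL_2$. This proves Theorem \ref{class}(1).

If $G$ fixes $[f]\in\PP(V_k)$, then $f$ spans a flat line subbundle $L_f\subset\Sym^kE$. Let $\nu_i(f)$ be the multiplicity of $s_i$ as a root of $f$. Adding up the orders of the flat section $f$ gives
\begin{equation}\label{deg}
\deg L_f=\sum_i\big(\nu_i(f)-k/2\big)\theta_i.
\end{equation}
We note two consequences. If $G$ preserves a diagonal $\sigma$, then no $s_i$ is a face center, and
\begin{equation}\label{degsigma}
\deg L_{\sigma}=\big(m(\sigma)-12\big)/4,\qquad L_{\sigma^2}=L_\sigma^2.
\end{equation}
Any $\rho\in U_\Omega$ not proportional to some $\sigma_k^2$ has four simple roots, none a vertex. If $G$ fixes $[\rho]$, then
\begin{equation}\label{degrho}
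\deg L_\rho\le-\textstyle\sum m_i/6=-2,\quad\text{with equality if and only if all $s_i$ are roots of $\rho$.}
\end{equation}

\subsection{Necessity of admissibility}
Let $\tau$ belong to a sextic curve $F$. By Lemma \ref{full}(1), all line subbundles of $\UU$ have degree at most $-3$.

If all $s_i$ lie in one $K$-orbit, then $G$ preserves that orbit, and \eqref{degsigma} or \eqref{degrho} gives a contradiction. Suppose that all $s_i$ lie in an antipodal pair $[x],[y]$. The subbundles $L_x,L_y$ of the trivial bundle $E$ then have opposite degrees, so both are constant. Thus $g$ is diagonal in suitable bases, and $F$ has at most four nonzero coordinates. This proves (A1).

If $G$ preserves $\sigma$, then \eqref{degsigma} gives $m(\sigma)\in\{0,4\}$. If $m(\sigma)=0$, all $s_i$ are vertices off $\sigma$, so $G\subset K$ and $G$ preserves all three diagonals. Then $\sum_km(\sigma_k)=12$ is impossible. This proves (A2).

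\subsection{Moving the points}
Now let $\tau$ be admissible. Let $b=(b_1,\dots,b_n)$ range over the universal cover of the space of distinct $n$-tuples in $\CC$, keeping the monodromy fixed, and put $\partial_i=\partial/\partial b_i$. The bundles $E_b$ form a family with a flat connection that has logarithmic poles along $z=b_i$. Where $E_b$ is trivial we obtain maps $F_b=[g\Omega]$ of degree $6$, and
\begin{equation}\label{conn}
dg\,g^{-1}=\sum_iA_i(b)\,d\log(z-b_i)+B,\qquad A\triangleq\partial_zg\,g^{-1}=\sum_i\frac{A_i}{z-b_i}.
\end{equation}
Here $A_i$ has eigenvalues $\pm\theta_i/2$, and $B$ is a $1$-form in $b$ alone. Normalizing $g$ at $z=\infty$ makes $B=0$.

\begin{proposition}\label{generic}
For general $b$, the bundle $E_b$ is trivial, the $A_i$ have no common eigenvector, and $F_b^*U\cong\OO(-3)^2$.
\end{proposition}

\begin{proof}
We first show that $\deg L_s<0$ for every point $s$ fixed by $G$. By \eqref{deg}, we may assume that $s$ is one of the $s_i$. If $s$ is a vertex, then all $s_i$ are vertices and $\sum\theta_i=3$. By (A2), the $\theta_i$ on the diagonal through $s$ add up to $1$, so $\deg L_s<0$.

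Otherwise, let $\alpha$, $\beta$ and $k$ be the sums of the $\theta_i$ at $s$, at its antipode, and at the vertices. Then $k$ is an integer, and it is positive by (A1). Since $2\deg L_s=\alpha-\beta-k$, we have
$$12=6\alpha+6\beta+4k=12\deg L_s+12\beta+10k.$$
So $\deg L_s\ge0$ would force $\beta=1/6$, which is impossible.

Thus all flat line subbundles of $E_b$ have negative degree. By \eqref{degsigma} and \eqref{degrho}, those of $F_b^*U$ have degree at most $-3$.

Let $\mathcal E$ be either of these two families of bundles, treating $E_b$ first. Suppose that $\mathcal E$ is unbalanced for all $b$ in an open set. After shrinking, the maximal line subbundles form a subbundle $L$, and $\mathrm{Hom}(L,\mathcal E/L)$ has degree at most $-2$ on each $\PP^1$. Covariant differentiation along $\partial_i$, or along $\partial_z+\sum\partial_i$, gives a section of this line bundle with at most one simple pole. These sections vanish, so $L$ is flat, a contradiction.

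Finally, a common eigenvector of the $A_i$ would span a flat line subbundle of degree $0$.
\end{proof}

Linear fullness is the nonvanishing of a determinant. To finish the proof of Theorem \ref{class}, it therefore suffices to show that some $F_b$ is linearly full.

\section{Data of length at least $4$}

In this section $\tau$ is admissible and $n\ge4$. Let $X_i(t)$, with $t=z-b_i$, be the vector $X$ of \eqref{frame} at $b_i$.

\begin{lemma}\label{emb}
For general $b$ the following hold.
\begin{enumerate}
\item The $X_i(0)$ are pairwise independent, and $X_i(0),X_i'(0)$ are independent for each $i$.
\item $F_b$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to rule out failure on an open set of $b$. We may take the offending points to be holomorphic in $b$ and, by M\"obius invariance, finite. Take $B=0$.

(1) For $k\neq i$ we have $\partial_kX_i(t)=-A_kX_i(t)/(t+b_i-b_k)$. Put $d_k=\det(X_i(0),A_kX_i(0))$. Applying $\partial_k$ to an identity $\det(X_i(0),X_j(0))=0$ or $\det(X_i(0),X_i'(0))=0$ gives, respectively,
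$$\Big(\frac1{b_i-b_k}-\frac1{b_j-b_k}\Big)d_k=0\quad(k\ne i,j),\qquad\frac{d_k}{(b_i-b_k)^2}=0\quad(k\ne i).$$
Each $X_l(0)$ is an eigenvector of $A_l$. So in both cases $X_i(0)$ is a common eigenvector, contrary to Proposition \ref{generic}.

(2) By (1) and Lemma \ref{local}, $F_b$ separates the $b_i$ and is immersive at each of them. On the open orbit we use the flatness relation
\begin{equation}\label{flat}
\partial_kA=\frac{A_k}{(z-b_k)^2}-\frac{[A_k,A]}{z-b_k}.
\end{equation}
If $F_b$ is not immersive at $p(b)$, then $A(p)=0$. Differentiating gives $A_k/(p-b_k)^2=-(\partial_kp)A'(p)$. So all $A_k$ are proportional, which is impossible. Hence $A\,dz$ vanishes nowhere as a logarithmic form, and the map $z\mapsto[A(z)]$ has degree $n-2\ge2$.

If $F_b(p)=F_b(q)$ with $p\ne q$, then $g(p)=g(q)$ for suitable branches. Differentiating gives
$$\Big(\frac1{p-b_k}-\frac1{q-b_k}\Big)A_k=(\partial_kp)A(p)-(\partial_kq)A(q).$$
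So the $A_k$ span a plane $\xi(b)^\perp\subset\mathfrak{sl}_2$, orthogonality being taken for the trace form. This plane is not a Borel subalgebra. Hence the trace form is nondegenerate on it, and $[\xi,A_k]$ is a nonzero element of it. Differentiating $\mathrm{tr}(\xi A)=0$ and using \eqref{flat}, we find that $A(z)$ is orthogonal to $(z-b_k)\partial_k\xi-[\xi,A_k]$. Therefore $z\mapsto[A(z)]$ has degree at most $1$, a contradiction.
\end{proof}

\begin{theorem}\label{long}
For general $b$, the map $F_b$ is linearly full.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{full}(3), a general $F_b$ maps a divisor $Z$ of degree $3$ into a line $\ell\subset\VV$.

\textbf{Case (1)}: $\ell=\Span\{u^6,u^5v\}$. This line lies in $\mathbf S$, so by Lemma \ref{emb}(1) we have $Z=3b_i$ for the unique $i$ with $X_i(0)\in\CC u$. By Lemmas \ref{local} and \ref{emb}(1), $a_2$ has order $1$ at $b_i$ for the types $\I_k$ and $\III$, and $a_3$ has order at most $2$ for the types $\II$ and $\IV$. But $a_2$ and $a_3$ both vanish on $Z$, a contradiction.

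\textbf{Case (2)}: $\ell=\Span\{u^5v,uv^5\}$. Multiplying $g$ on the left by a function of $b$, we may assume this for all $b$ in a small open set. Then $a_0,a_2,a_3,a_4,a_6$ are divisible by the cubic $\zeta$ defining $Z$, and $u^2v^2$ is a section of $\UU|_Z$.

\emph{Step 1: $a_3\not\equiv0$.} In \eqref{pl}, the rows $r_1/\zeta$ and $r_3/\zeta$ are sections of the trivial bundle $\UU(3)$, and $r_1\wedge r_3$ is a multiple of $a_3F_b$. If $a_3\equiv0$, these sections are dependent over $\CC$. This gives three more linear relations among the $a_j$. Then $F_b$ is a plane curve, which is impossible for an embedding of degree $6$.

\emph{Step 2: a pencil of functionals.} Consider $V_4^*$-valued linear forms $w=(w_0,w_1,0,w_3,w_4)$ on $\PP^1$. They form an $8$-dimensional space. It maps to the space of sections of $\UU^*(1)\cong\OO(4)^2$ that kill $u^2v^2$ along $Z$, which has dimension $7$. So some $w\ne0$ annihilates $\UU$, and we may take it holomorphic in $b$. By Lemma \ref{full}(2), the points $[w(z)]$ trace out a line $\Lambda_b\subset\PP^3$.

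The equation $w(r_2)=0$ gives $a_1w_0=a_5w_4$ on $Z$. Since $F_b$ embeds $Z$ in $\ell$, each of $a_1,a_5$ vanishes on a subscheme of $Z$ of length at most $1$. So if one of $w_0,w_4$ is identically zero, the other has two zeros and is identically zero as well. Then $w(r_1)=w(r_3)=0$ and Step 1 give $w=0$. Therefore $w_0,w_4\not\equiv0$. By $w(r_0)=0$, the forms $w_1,w_3$ are not both zero.

\emph{Step 3: a contact condition.} Put $\hat w=w\circ g$ and $\hat\sigma=g^{-1}(uv)$. Then $\hat w$ annihilates $U_\Omega$ and $\hat\sigma^2$. We claim that
\begin{equation}\label{contact}
(d\hat w)(\hat\sigma^2)=0
\end{equation}
as a $1$-form in all the variables $(z,b)$. Let $D$ be $(z-b_i)\partial_i$ or $\partial_z+\sum\partial_i$. By \eqref{conn},
$$(D\hat w)\circ g^{-1}=Dw+w\circ(Dg\,g^{-1})$$
is a polynomial of degree at most $2$ in $z$. It annihilates $\UU$, so its value on $u^2v^2$ vanishes on $Z$, and hence identically. This proves \eqref{contact}.

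The $dz$-component of \eqref{contact} reads $w_1A_{12}+w_3A_{21}=0$, where $A_{12},A_{21}$ are the off-diagonal entries of $A$. By Proposition \ref{generic}, neither entry vanishes identically. So all four of $w_0,w_1,w_3,w_4$ are nonzero.

The point $[\hat\sigma^2]$ and the line $[\hat w]$ form a flag in the plane $\PP(V_4/U_\Omega)$. By \eqref{contact}, this flag moves tangentially to the contact distribution of the $3$-dimensional flag manifold. As a function of $(z,b)$ it therefore has rank at most $1$.

Write $\hat\sigma=\sum\alpha_k\sigma_k$. Modulo $U_\Omega$, the point $[\hat\sigma^2]$ has coordinates $[\alpha_2\alpha_3:\alpha_1\alpha_3:\alpha_1\alpha_2]$. The invariant pairing of $\hat\sigma^3$ with $\Omega$ is a $K$-invariant cubic in the $\alpha_k$, hence a multiple of $\alpha_1\alpha_2\alpha_3$. It is also a nonzero multiple of $a_3$. By Step 1, the above Cremona map is thus invertible at the general $[\hat\sigma]$. We conclude that
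\begin{equation}\label{rank}
(z,b)\mapsto([\hat\sigma],[\hat w])\quad\text{has rank at most }1.
\end{equation}

\emph{Step 4: conclusion.} Let $T$ be the diagonal torus. For $\lambda\in T$ put
$$\Phi(\lambda,z,b)=(\lambda g,[\hat w]),\qquad\Psi(\lambda,z,b)=[\hat w\circ(\lambda g)^{-1}]=\lambda\cdot[w].$$
The stabilizer of $[uv]$ is $1$-dimensional, so $\Phi$ has rank at most $2$ by \eqref{rank}. Moreover $\Psi$ factors through $\Phi$.

The four coordinates of $w$ are nonzero and have distinct weights, so the $T$-orbit of a general point of $\Lambda_b$ spans $\PP^3$. Hence $\overline{T\Lambda_b}$ is an irreducible surface other than a plane, and $\Psi$ has rank $2$ already for fixed $b$. It follows that this surface is independent of $b$, and that $\ker d\Phi=\ker d\Psi$ for general $(z,b)$.

A surface other than a plane carries at most a $1$-parameter family of lines. So locally the $\Lambda_b$ lie in one $T$-orbit. After multiplying $g$ by a $T$-valued function of $b$, we may assume that $\Lambda_b$ is constant. Then $\Psi|_{\lambda=1}$ has rank $1$, and hence so do $\Phi|_{\lambda=1}$ and $g$.

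All the embeddings $F_b$ therefore have the same image, and the sets $F_b^{-1}(\mathbf S)=\{b_1,\dots,b_n\}$ are all M\"obius equivalent. This is impossible, since $b$ fills an open subset of $\CC^n$ and $n\ge4$.
\end{proof}

\section{Data of length $3$}

Here there is nothing to deform, and we compute directly.

\begin{lemma}\label{seven}
The types of an admissible datum of length $3$ form one of the seven triples in Table {\rm\ref{trigid}}.
\end{lemma}

\begin{proof}
Taking traces in $\gamma_1\gamma_2=\gamma_3^{-1}$ gives
\begin{equation}\label{cos}
\cos\pi\theta_3=\cos\pi\theta_1\cos\pi\theta_2-\sin\pi\theta_1\sin\pi\theta_2\cos\angle(s_1,s_2).
\end{equation}

Suppose that $G$ preserves a diagonal. The $m_i$ on it add up to $4-e$, while those at the other vertices are even and add up to $8-2e$. So $e\le1$, and $e=1$ gives $(\I_6,\I_3,\III)$. For $e=0$, listing the diagonal first, the candidates $(\I_4;\I_4,\I_4)$ and $(\I_1,\I_3;\I_8)$ violate \eqref{cos}. The candidates $(\I_4;\I_2,\I_6)$ and $(\I_2,\I_2;\I_8)$ violate (A2) for another diagonal.

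Otherwise $G$ is transitive on the diagonals, and the Riemann--Hurwitz formula for the resulting triple cover gives
\begin{equation}\label{triple}
n_4+e+2n_3\ge4.
\end{equation}
Besides the entries of the table, this allows $(\IV,\IV,\IV)$, $(\I_4,\IV,\IV)$, $(\I_7,\I_3,\II)$, $(\I_7,\I_1,\IV)$ and $(\I_5,\I_3,\IV)$. For the first, \eqref{cos} makes the $s_i$ coincide, contrary to (A1). The other four violate \eqref{cos}. For the last three, note that $s_1\perp s_2$ by transitivity.
\end{proof}

\begin{theorem}\label{short}
The map $F$ attached to an admissible datum of length $3$ is linearly full.
\end{theorem}

\begin{proof}
Place the three points at $\infty,1,-1$, in the order of Table \ref{trigid}. Let their exponents be $\theta=k/4,\theta_+,\theta_-$, and put $\delta=(m_+-m_-)/2$. Note that $k\ge5$. Arrange that $X(0)\in\CC v$ and $Y(0)\in\CC u$ at $\infty$. Then
$$\partial_zg\,g^{-1}=\frac1{z^2-1}\begin{pmatrix}-(\theta z+\eta)/2&c_1\\c_2&(\theta z+\eta)/2\end{pmatrix}.$$
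The eigenvalues of the residues at $\pm1$ give
$$\eta=(\theta_+^2-\theta_-^2)/\theta,\qquad c\triangleq c_1c_2=\theta_+^2-(\eta+\theta)^2/4.$$
In all seven cases $c\ne0$. Define polynomials $P_j$ by
$$F=(z-1)^{m_+/2}(z+1)^{m_-/2}g\Omega=\sum_j\frac{P_j(z)}{j!\,c_1^j}\,u^{6-j}v^j.$$
With $P_{-1}=P_7=0$, the differential equation becomes
\begin{equation}\label{rec}
P_{j+1}=(z^2-1)P_j'-\big[(6+(j-5)\theta)z+(j-3)\eta+\delta\big]P_j-c\,j(7-j)P_{j-1}.
\end{equation}
Lemma \ref{local} at $\infty$ gives $\deg P_0\le1$, $\deg P_5=6$ and $\deg P_6\le5$. By \eqref{rec}, $\deg P_j=j+1$ for $j\le5$. Normalize $P_0=z-z_0$. We find $z_0$ in two ways.

For $k\ge6$ and $j\le5$, the coefficient of $u^{6-j}v^j$ in the local form at $\infty$ is $\binom5jX_u^{5-j}X_v^jY_u(1+O(t^2))$, where subscripts denote components. So the ratio $\kappa_j$ of the second coefficient of $P_j$ to the leading one is an affine function of $j$. The cases $j=5,4$ of \eqref{rec} give $\kappa_5=-2\eta-\delta$ and $(\theta-2)(\kappa_5-\kappa_4)=\eta$. Hence
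$$z_0=\delta+2\eta+5\eta/(\theta-2)\qquad(k=6,7,9).$$

Next, $z_0\ne\pm1$, since otherwise all $P_j$ would vanish at $z_0$. The Pfaffian $a_0a_4-4a_1a_3+3a_2^2$ gives $5P_1P_3=3P_2^2$ at $z_0$. Substituting \eqref{rec} and dividing by $(z_0^2-1)^2$, we obtain
$$(10\theta-8\theta^2)z_0^2+\big((30-12\theta)\delta-40\theta\eta\big)z_0+3\delta^2-20\eta^2-80c-70\theta+80=0.$$
This determines $z_0$ for $k=5$, and determines it up to sign for $k=8$.

Let $\mu$ be the functional on polynomials of degree at most $5$ with $\mu(1)=1$ and $\mu(P_0)=\dots=\mu(P_4)=0$. Then $F$ is linearly full if and only if $\mu(P_6)\ne0$. Table \ref{trigid} records the outcome of \eqref{rec} modulo a prime $p$ at which the leading coefficients of $P_0,\dots,P_4$ are units. The coefficients of $P_6$ are listed from the constant term up. In the last row we use, for either sign, the prime over $11$ at which $z_0\equiv4$. In every row $\mu(P_6)\neq0$.
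\end{proof}

\begin{table}[ht]
\footnotesize
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
types & $z_0$ & $p$ & $\theta,\eta,\delta,c$ & $\mu(z),\dots,\mu(z^5)$ & $P_6$ & $\mu(P_6)$\\ \hline
$\I_9,\II,\I_1$ & $79/81$ & 11 & $5,8,6,4$ & $6,4,1,0,8$ & $10,5,9,10,8,4$ & 8\\
$\I_7,\III,\II$ & $-13/14$ & 17 & $6,16,9,11$ & $10,9,1,7,1$ & $13,8,3,3,15,4$ & 11\\
$\I_6,\IV,\II$ & $-7/9$ & 13 & $8,6,1,2$ & $5,5,0,2,4$ & $1,12,8,1,3,8$ & 9\\
$\I_6,\I_3,\III$ & $-5/3$ & 13 & $8,4,0,6$ & $7,9,2,6,11$ & $4,9,4,9,9,11$ & 10\\
$\I_5,\I_5,\II$ & $-41/40$ & 11 & $4,0,7,1$ & $2,6,10,9,7$ & $1,0,3,4,7,10$ & 5\\
$\I_5,\IV,\III$ & $-59/5$ & 11 & $4,7,6,9$ & $8,7,0,2,8$ & $4,6,7,10,9,2$ & 3\\
$\I_8,\II,\II$ & $\pm5/\sqrt{27}$ & 11 & $2,0,0,4$ & $4,2,2,6,7$ & $0,5,6,2,0,8$ & 4\\ \hline
\end{tabular}
\vspace{0.15cm}
\caption{The rigid curves; the last four columns are taken modulo $p$}\label{trigid}
\end{table}

Theorems \ref{long} and \ref{short} complete the proof of Theorem \ref{class}.

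\section{Curves with a starred point}

Solving the Pfaffian equations with $a_0=1$ and $a_1=0$ gives the forms $v^6\psi_{p,q}(u/v)$, where
$$\psi_{p,q}(x)=x^6+5px^4+20qx^3-5p^2x^2-4pqx-8q^2-p^3.$$
This is the classical polynomial for the points of order $4$ on $y^2=x^3+px+q$. On these forms $\Delta$ is a nonzero multiple of $4p^3+27q^2$, and the $1$-dimensional orbit is given by $p=q=0$. If $x_1,x_2,x_3$ are the roots of the cubic, then the three diagonals are the factors $(x-x_k)^2-\prod_{l\ne k}(x_k-x_l)$.

\begin{theorem}\label{star}
Up to $PSL_2$ and reparametrization, the sextic curves with a starred point are
\begin{equation}\label{starform}
F(z)=v^6\,\psi_{p(z),q(z)}\big(u/v+l(z)\big),\qquad\deg l\le1,\quad\deg p\le2,\quad\deg q\le3,
\end{equation}
where $4p^3+27q^2\not\equiv0$ and the slope of $l$ avoids finitely many values depending on $p,q$. The genera that occur, and the dimensions of the corresponding moduli spaces, are
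\begin{center}\small\rm
\begin{tabular}{|c|cccccccccc|}
\hline
$h$&0&1&3&9&10&11&13&19&21&31\\ \hline
dimension&2&2&3&3&3&3&3&4&4&5\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Put the starred point at $\infty$, with $F(\infty)=[v^6]$. Being starred means $\deg a_j\le j$, and linear fullness then means $\deg a_j=j$ for all $j$. Taking $a_0=1$ and $l=a_1$ gives \eqref{starform}. Conversely, in \eqref{starform} the coefficient of $z^j$ in $a_j$ is a monic polynomial of degree $j$ in the slope of $l$. This proves the first assertion.

Let $\Gamma$ be the reduced plane cubic $x^3+p(z)x+q(z)=0$. Let $o\notin\Gamma$ and $o'$ be the points at infinity of the lines $z=\text{const}$ and $x-l(z)=\text{const}$. A curve with a marked starred point determines \eqref{starform} up to affine changes of $z$ and $u/v$. It therefore corresponds to the projective class of $(\Gamma,o,o')$. A curve has at most two starred points, so the marking does not affect dimensions.

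The Galois cover is given by the splitting field of $\psi_{p,q}$, and depends only on $(\Gamma,o)$. It can branch only at the lines through $o$ that are not transverse to $\Gamma$. For general $o'$, the types at these lines are read off from $\ord\Delta$ and the vanishing of $p,q$.

\textbf{Case (1)}: There are at least four such lines. The classification of plane cubics gives the following list.
\begin{center}\small
\begin{tabular}{|l|l|c|c|c|}
\hline
$\Gamma$ & $o$ & types & $h$ & dimension\\ \hline
smooth & on $j=0,1,2$ flex tangents & $\I_1^{6-2j}\,\II^j$ & $31-10j$ & $5-j$\\
nodal & on $j=0,1$ flex tangents only & $\I_2\,\I_1^{4-2j}\,\II^j$ & $19-10j$ & $4-j$\\
nodal & on a nodal tangent only & $\III\,\I_1^3$ & 10 & 3\\
cuspidal & general & $\I_3\,\I_1^3$ & 13 & 3\\
conic and chord & general & $\I_2^2\,\I_1^2$ & 3 & 3\\ \hline
\end{tabular}
\end{center}
The genus comes from \eqref{RH}. If $\Gamma$ is irreducible, then $G$ is transitive on the diagonals and has an element of order $4$, so $G=S_4$. In the last row $G$ preserves the diagonal belonging to the chord. It has an element of order $4$, and the monodromy at a node reverses that diagonal. So $G$ is dihedral of order $8$.

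\textbf{Case (2)}: There are at most three such lines. Then \eqref{RH} gives $h\in\{0,1,3\}$. The remaining pairs $(\Gamma,o)$ have no moduli, unless $\Gamma$ consists of three concurrent lines, in which case $(\Gamma,o,o')$ has two moduli. So the dimension is at most $2$. It equals $2$ for a triangle, where $h=0$, and for $x^3+z^3-1=0$, where $h=1$.
\end{proof}

\section{Proper subgroups of $S_4$}\label{proper}

It remains to maximize $n-3$ over the admissible data of each genus. We call a datum \emph{ramified} if it has an entry $\IV$, and \emph{transversal} otherwise. If $\gamma_i$ is a half turn, then replacing $s_i$ by its antipode replaces $\gamma_i$ by $-\gamma_i$. So when $n_2>0$, the product relation need only be solved in $S_4$.

\subsection{Groups preserving a diagonal}
These are the subgroups of a dihedral group $D_4$ of order $8$. All their data are transversal, and $e\le3$ by (A1). Replacing an entry $\I_k$ with $k>4$ by $\I_{k-4},\I_4$ at the same vertex preserves admissibility and genus, so we may assume that all $k\le4$. By (A2), the indices $k$ on the diagonal form a partition of $4-e$, and those off it form a partition of $8-2e$ into even parts. Formula \eqref{RH} gives the following pairs $(h,n-3)$.
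\begin{center}\small
\begin{tabular}{|c|c|l|l|}
\hline
$e$ & off the diagonal & on the diagonal & $(h,n-3)$, respectively\\ \hline
0 & 2222 & 1111, 112, 13, 22, 4 & $(13,5),(9,4),(7,3),(3,3),(1,2)$\\
0 & 224 & 1111, 112, 13, 22, 4 & $(9,4),(5,3),(3,2),(1,2),(0,1)$\\
0 & 44 & 1111, 112, 22 & $(3,3),(1,2),(0,1)$\\
1 & 222 & 111, 12, 3 & $(10,4),(6,3),(4,2)$\\
1 & 24 & 111, 12, 3 & $(6,3),(2,2),(0,1)$\\
2 & 22 & 11, 2 & $(7,3),(3,2)$\\
2 & 4 & 11, 2 & $(3,2),(0,1)$\\
3 & 2 & 1 & $(4,2)$\\ \hline
\end{tabular}
\end{center}
The partitions $13$ and $4$ are absent from the third row because the product cannot be $1$ for them.

All the listed cases occur. If $G\subset K$, put $\I_4$ or an antipodal pair $\I_2,\I_2$ on each diagonal. In the rest of the third row, divide the indices on the diagonal between its two ends with equal sums. In all other cases, some entry is a half turn reversing the diagonal. The number of such entries is even, and so is $n_4+e$. Hence any choice of the $s_i$ has product in the center of $D_4$, and moving the $s_i$ of one such half turn makes the product $1$.

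\subsection{$C_3$ and $D_3$}
For $C_3$, condition (A1) requires an entry $\I_{4k}$. Then $n_3\le4$ and $h=n_3-2$. The dimension is at most $1$, except possibly for the transversal types $\II^4\,\I_4$, where $(h,n-3)=(2,2)$.

For $D_3$ we have $e\ge2$, and the types are $\III^4$, $\III^2\,\II^3$, $\III^2\,\II\,\I_4$ or $\III^2\,\II\,\IV$. They all occur, with $(h,n-3)=(1,1),(4,2),(0,1),(2,1)$.

\subsection{$A_4$ of order $12$}
Here $h=4n_3+3n_2-11$ and $n_3\ge2$. Generating tuples with product $1$ exist whenever also $n_2\ge1$. Indeed, start from orders $(3,3,2)$ and repeatedly write an element as a product of two elements of the same order. The resulting data are admissible.

A transversal datum either has $n=n_3+n_2=6$ and $9\le h\le13$, or has $n\le5$ and $3\le h\le5$. The types $\II^4\,\I_2^2$ and $\II^5\,\I_2$ give dimension $3$ in genera $11$ and $12$.

A ramified datum either has $n=n_3+n_2=5$ and $6\le h\le9$, or has $n\le4$ and $h\le5$. The types $\IV\,\II^j\,\I_2^{4-j}$, $j=1,2,3$, give dimension $2$ in genera $6,7,8$. The types $\IV^2\,\II\,\I_2$ and $\IV^2\,\II^2$ give dimension $1$ in genera $4$ and $5$. For the latter, use two different antipodal pairs of face centers.

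\section{$S_4$ of order $24$}

Now admissibility is automatic. Put $r=n_3+n_2$. Let $\epsilon\in\{0,1\}$ be the parity of $n_4$, which is also that of $e$, and put $N=12-n_4-\epsilon-2r$. Since $\sum m_i=12$, Lemma \ref{local} gives $n_2\ge\epsilon$, $N\ge0$, and
\begin{equation}\label{b1}
n-3\le n_4+r-3+\lfloor N/4\rfloor.
\end{equation}
A ramified datum has $n_3\ge1$, $N\ge2$, and
\begin{equation}\label{b2}
n-3\le n_4+r-3+\lfloor(N-2)/4\rfloor.
\end{equation}
Call a triple $(n_4,n_3,n_2)$ with $n_2\ge\epsilon$ and $N\ge0$ \emph{regular} if $n_4\ge1$, $n_4+\epsilon+2n_3\ge4$, and it is neither $(4,0,0)$ nor $(2,1,0)$.

\begin{lemma}\label{attain}
For a regular triple, a transversal datum with $G=S_4$ attains \eqref{b1}. If $n_3\ge1$ and $N\ge2$, then a ramified one attains \eqref{b2}.
\end{lemma}

\begin{proof}
View $S_4^*$ as a group of unit quaternions. Let $\alpha=(1+\mathbf i)/\sqrt2$ and $\alpha'=(1+\mathbf j)/\sqrt2$, which have type $\I_1$, and let $\beta=\alpha\alpha'$, which has type $\II$. The tuples
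$$(\alpha,\beta,(\alpha\beta)^{-1}),\qquad(\alpha,\alpha',\beta^{-1}),\qquad(\alpha,\alpha,\beta,\beta^{-1}\alpha^2)$$
generate $S_4$. They have types $\I_1\,\II\,\III$, $\I_1^2\,\II$, $\I_1^2\,\II^2$ and products $1,1,-1$. The identities $\beta=\alpha\alpha'$, $\alpha=\beta\alpha'^{-1}$ and $\alpha=\alpha^2\alpha^{-1}$ allow the substitutions
$$\II\to\I_1\,\I_1,\qquad\I_1\to\II\,\I_1,\qquad\I_1\to\I_2\,\I_1.$$
They preserve the product and the property of generating $S_4$.

In this way we reach every regular triple, with $e=\epsilon$ and with either sign of the product. For $n_2>0$, the sign is changed at a half turn. For $n_2=0$ we have $n_4+2n_3\ge6$, so we may start from either of the last two tuples.

In the ramified case, now change one $\II$ to $\IV$. Then add as many entries $\I_4$ as $\sum m_i\le12$ allows, and change one $\I_1$ to $\I_3$ if the sum is $10$. With $s_i$ moved to its antipode in the two changes of type, each of these operations only reverses the sign of the product. A suitable initial sign gives the required datum.
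\end{proof}

Table \ref{ts4} lists the genera $h=9n_4+8r-2n_2-23$ of all regular triples, with the bounds \eqref{b1} and \eqref{b2}. A genus in brackets has $n_3=0$, so only \eqref{b1} applies to it.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|c|c||c|l|c|c|}
\hline
$n_4,r$ & $h$ & \eqref{b1} & \eqref{b2} & $n_4,r$ & $h$ & \eqref{b1} & \eqref{b2}\\ \hline
12, 0 & [85] & 9 & & 4, 1 & 21, [19] & 3 & 3\\
10, 0 & [67] & 7 & & 4, 2 & 29, 27, [25] & 4 & 3\\
10, 1 & 75, [73] & 8 & & 4, 3 & 37, 35, 33, [31] & 4 & 4\\
9, 1 & [64] & 7 & & 4, 4 & 45, 43, 41, 39, [37] & 5 & \\
8, 0 & [49] & 6 & & 3, 1 & [10] & 2 & \\
8, 1 & 57, [55] & 6 & 6 & 3, 2 & 18, [16] & 3 & 2\\
8, 2 & 65, 63, [61] & 7 & & 3, 3 & 26, 24, [22] & 3 & 3\\
7, 1 & [46] & 5 & & 3, 4 & 34, 32, 30, [28] & 4 & \\
7, 2 & 54, [52] & 6 & & 2, 2 & 11, 9 & 2 & 2\\
6, 0 & [31] & 4 & & 2, 3 & 19, 17, 15 & 3 & 2\\
6, 1 & 39, [37] & 5 & 4 & 2, 4 & 27, 25, 23, 21 & 3 & 3\\
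6, 2 & 47, 45, [43] & 5 & 5 & 2, 5 & 35, 33, 31, 29, 27 & 4 & \\
6, 3 & 55, 53, 51, [49] & 6 & & 1, 2 & 0 & 1 & 1\\
5, 1 & [28] & 4 & & 1, 3 & 8, 6 & 2 & 1\\
5, 2 & 36, [34] & 4 & 4 & 1, 4 & 16, 14, 12 & 2 & 2\\
5, 3 & 44, 42, [40] & 5 & & 1, 5 & 24, 22, 20, 18 & 3 & \\ \hline
\end{tabular}
\vspace{0.15cm}
\caption{Regular triples}\label{ts4}
\end{table}

Every datum with $G=S_4$ satisfies \eqref{triple} and $n_4+e\ge2$. This leaves the following possibilities when the triple is not regular.
\begin{itemize}
\item The triple $(4,0,0)$ has $h=13$ and $n\le6$. The triple $(2,1,0)$ has $h=3$ and $n\le5$.
\item If $n_4=2$ and $n_3=0$, then $e=2$, $h\in\{7,13,19\}$ and $n\le6$.
\item If $n_4=1$ and $n_3=0$, then $e=3$, $h\in\{4,10\}$ and $n\le5$.
\item If $n_4=0$, then $e\ge2$, $h\le13$ is odd, and $n\le5$.
\end{itemize}
The ramified data among these have $h\le5$ and $n\le4$.

\begin{proof}[Proof of Theorem \ref{main}]
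By Lemma \ref{local} and Theorem \ref{class}, the exceptional transversal family is the union of finitely many families of dimension $n-3$, indexed by the admissible transversal data. The generally ramified family is the corresponding union over the ramified data, together with the curves of Theorem \ref{star}.

None of the dimensions or upper bounds found in Sections 6--8 exceeds the entry of Table \ref{tmain} for the same genus and family, and no further genus appears.

Conversely, every entry is attained. In the transversal column, the genera $1$--$7$ and $9$--$13$ come from Section \ref{proper}. In the ramified column, the genera $2$ and $4$--$8$ come from Section \ref{proper}, and $0,1,3,9,10,11,13,19,21,31$ come from Theorem \ref{star}. All other entries come from Table \ref{ts4} and Lemma \ref{attain}.
\end{proof}

\begin{remark}
Genus $85$ means twelve points of type $\I_1$. A quarter turn determines its pair $(1/4,s)$, and all automorphisms of $S_4$ are inner. By Theorem \ref{class}(1), a general sextic curve is therefore determined up to $PSL_2$ by the unweighted cover $M\to\PP^1$.
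\end{remark}

\end{document}
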